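\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\numP}{\#\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\F}{\mathcal{F}_{\Delta,a,c}}
\newcommand{\Norm}{\mathsf{Norm}(\gamma,\Delta)}
\newcommand{\Sign}{\mathsf{Sign}(\gamma,\Delta)}
\newcommand{\prob}[3]{\begin{description}\itemsep0pt\parskip0pt
\item[\normalfont\itshape Name] #1
\item[\normalfont\itshape Instance] #2
\item[\normalfont\itshape Output] #3
\end{description}}

\title{A short proof of the hardness of approximating\\ the matching polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

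\begin{document}
\maketitle

\begin{abstract}
Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} proved that, for
$\Delta\geq 3$ and rational $\gamma<-1/(4(\Delta-1))$, it is \#P-hard to
approximate the norm of the matching polynomial at $\gamma$, or to find its
sign, on bipartite graphs of maximum degree $\Delta$. We give a short proof of
this theorem by a direct reduction from counting perfect matchings. An averaging
argument shows that pendant trees simulate a dense set of vertex weights, with no
exceptional values of $\gamma$ to treat separately. A continued fraction then
gives exponential precision.

We also revisit their two results on graphs of bounded connective constant. Our
reduction gives hardness there at every negative rational $\gamma$. Off the
negative axis, we give a short analysis of their approximation algorithm that
needs no potential function.
\end{abstract}

\section{Introduction}

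This paper concerns the complexity of estimating the matching polynomial
\[
Z_G(\gamma)=\sum_{M\in\mathcal{M}_G}\gamma^{|M|},
\]
where $\mathcal{M}_G$ is the set of matchings of a graph $G$ and the \emph{edge
activity} $\gamma$ is a fixed number. In physics this is the monomer-dimer
partition function~\cite{HL}. Efficient algorithms are known in two settings.

\begin{itemize}
\item {\bf Positive activities.} There is an FPRAS for all graphs, due to Jerrum
and Sinclair~\cite{JS}, and an FPTAS for graphs of bounded degree, due to Bayati
et al.~\cite{Bayati}.
\item {\bf Complex activities.} On graphs of maximum degree $\Delta\geq3$, the
zeros of $Z_G$ lie on the ray $(-\infty,-\frac{1}{4(\Delta-1)}]$ by the
Heilmann--Lieb theorem~\cite{HL}. Patel and Regts~\cite{PR} used Barvinok's
interpolation method~\cite{Barvinok} to give an FPTAS for every $\gamma$ off
this ray.
\end{itemize}

Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS} showed that
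the problem is hard in the interior of the ray. Our main purpose is to give a
simpler proof of their result, which has the following two parts.

\begin{theorem}[{\cite[Theorem 1]{BGGS}}]\label{thm:norm}
Fix an integer $\Delta\geq3$ and a rational $\gamma<-\frac{1}{4(\Delta-1)}$.
Approximating $|Z_G(\gamma)|$ to within a factor $1.01$ is $\numP$-hard on
bipartite graphs $G$ that have maximum degree at most $\Delta$ and satisfy
$Z_G(\gamma)\neq0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{BGGS}}]\label{thm:sign}
For the same $\Delta$ and $\gamma$, and on the same class of graphs, deciding
whether $Z_G(\gamma)$ is positive is $\numP$-hard.
\end{theorem}

The proof is contained in Sections~\ref{sec:prelim}--\ref{sec:key}. Like the
proof in~\cite{BGGS}, it builds a dense family of gadgets, makes them
exponentially precise, and uses them to search for the root of a linear
function. Each of the three steps becomes simpler.

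\begin{itemize}
\item {\bf Density.} The recurrence for complete $(\Delta-1)$-ary trees is a
rotation of the projective line, as used in~\cite{GGS,BGGS}. Its orbits are
finite when the angle is a rational multiple of $\pi$, and~\cite{BGGS} handles
that case through minimal trees with $Z_T(\gamma)=0$ and special constructions
for the activities $-1$ and $-1/4$. We observe that the closure of the set of
tree ratios is closed under averaging. This treats all angles at once.
\item {\bf Precision.} In~\cite{BGGS}, precision comes from the method of
contracting maps that cover an interval, with an algorithm taken
from~\cite{BGGS2}; see also~\cite{BBGPR}. We use a monotone form of the same
idea, namely a greedy continued fraction, for which no fixed point has to be
located. It resembles Shearer's greedy construction of
caterpillars~\cite{Shearer}.
\item {\bf The reduction.} In~\cite{BGGS}, two-terminal gadgets simulate edge
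activities, and the reduction is from exact evaluation at the activity $-1/10$.
We simulate only vertex weights. Weight zero forces a vertex to be matched, so we
can reduce from counting perfect matchings, and the number that we search for is
an integer. The use of an oracle for such a search goes back
to~\cite{AA,GJ,GG}, and our induction over subgraphs follows the treatment of
the permanent by Aaronson and Arkhipov~\cite{AA}.
\end{itemize}

The other results of~\cite{BGGS} replace the maximum degree by the connective
constant of~\cite{SSSY}.

\begin{definition}[\cite{SSSY,BGGS}]\label{def:cc}
For positive reals $\Delta,a,c$, the class $\F$ consists of the graphs $G$ with
the following property. For every $\ell\geq a\log|V(G)|$, each vertex of $G$ is
the start of at most $c\Delta^\ell$ paths with between $1$ and $\ell$ edges.
\end{definition}

Hardness on $\F$ is proved in \cite[Theorem 4]{BGGS} for a particular dense set
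of negative activities. A small change to our reduction gives it for all
negative rationals.

\begin{theorem}\label{thm:cchard}
Fix a rational $\gamma<0$ and reals $\Delta>1$ and $a,c>0$. On bipartite graphs
$G\in\F$ with $Z_G(\gamma)\neq0$, it is $\numP$-hard to approximate
$|Z_G(\gamma)|$ to within a factor $1.01$, and it is $\numP$-hard to decide
whether $Z_G(\gamma)$ is positive.
\end{theorem}

Finally, we reprove the accompanying algorithmic result. Since $\F$ grows with
$\Delta$, the assumption $\Delta\geq2$ below excludes no graphs.

\begin{theorem}[{\cite[Theorem 5]{BGGS}}]\label{thm:alg}
Fix $\gamma\in\C\setminus\R_{<0}$ and reals $\Delta\geq2$ and $a,c>0$. Put
$\hat\gamma=2|\gamma|/(1+\cos\arg\gamma)$ and $\hat c=\max\{1,c\}$. Given
$G\in\F$ with $n$ vertices and $\epsilon\in(0,1)$, one can compute a number
$Z_G(\gamma)\mathrm{e}^z$ with $|z|\leq\epsilon$ using
$O_{\gamma,\Delta}(1)\cdot(\hat c n/\epsilon)^{O((1+a+\sqrt{\hat\gamma\Delta})\log\Delta)}$
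arithmetic operations.
\end{theorem}

The algorithm is the usual correlation decay
algorithm~\cite{Weitz,Bayati,SSSY,BGGS}. Its analysis in~\cite{BGGS} uses a
conformal metric together with an optimisation carried out in~\cite{SSSY} for
positive $\gamma$. We replace both by a direct sum over paths.
Theorems~\ref{thm:cchard} and~\ref{thm:alg} are proved in
Sections~\ref{sec:cchard} and~\ref{sec:alg}, which are not needed for
Theorems~\ref{thm:norm} and~\ref{thm:sign}.

\section{Preliminaries}\label{sec:prelim}

Hardness is with respect to polynomial-time Turing reductions. We write
$\size(\cdot)$ for the total bit length of a list of rationals. The only hardness
result that we quote is the following.

\begin{theorem}[Valiant~\cite{Valiant}]\label{thm:valiant}
Counting the perfect matchings of a bipartite graph is $\numP$-hard.
\end{theorem}

If each vertex $v$ of $G$ is given a \emph{weight} $w(v)$, we set
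\[
Z_G(\gamma;w)=\sum_{M\in\mathcal{M}_G}\gamma^{|M|}
\prod_{v\text{ not covered by }M}w(v).
\]
The \emph{ratio} of a tree $T$ with root $\rho$ and $Z_T(\gamma)\neq0$ is
$p(T)=Z_{T-\rho}(\gamma)/Z_T(\gamma)$. To \emph{attach} $T$ to a vertex $v$ is
to take a fresh copy of $T$ and join its root to $v$ by an edge. We allow the
empty tree, with $Z_T(\gamma)=1$ and $p(T)=0$; attaching it has no effect.

Suppose that $H$ is obtained by attaching trees $T_1,\dots,T_k$, all with
$Z_{T_i}(\gamma)\neq0$, to vertices of $G$. Then
\begin{equation}\label{eq:attach}
Z_H(\gamma)=Z_G(\gamma;w)\prod_{i=1}^k Z_{T_i}(\gamma),
\qquad\text{where}\quad
w(v)=1+\gamma\sum_{i:\;T_i\text{ is attached to }v}p(T_i).
\end{equation}
To see this, fix the part $M$ of a matching that lies in $G$. A vertex covered
by $M$ can use none of its new edges, and any other vertex of $G$ can use at
most one. Using the edge to $T_i$ multiplies the factor $Z_{T_i}(\gamma)$ by
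$\gamma p(T_i)$.

When $G$ is a single vertex, $H$ is a tree $T$ rooted at that vertex, and
\eqref{eq:attach} gives the standard recurrence
\begin{equation}\label{eq:rec}
p(T)=\frac{1}{1+\gamma\,(p(T_1)+\dots+p(T_k))}.
\end{equation}
Here $Z_T(\gamma)\neq0$ if and only if the denominator is non-zero.

\section{Proof of Theorems~\ref{thm:norm} and~\ref{thm:sign} (bounded degree)}
\label{sec:main}

In this section and the next, $\Delta\geq3$ and the rational
$\gamma<-\frac{1}{4(\Delta-1)}$ are fixed.

\subsection{Simulating vertex weights}

The reduction rests on one lemma, whose proof is deferred to
Section~\ref{sec:key}. Note that it places no bound on the degrees of $G$.

\begin{lemma}\label{lem:key}
There is a polynomial-time algorithm which takes a bipartite graph $G$, rational
weights $w(v)\leq0$ and a rational $\epsilon>0$, and returns a bipartite graph
$H$ of maximum degree at most $\Delta$ and a rational $C\neq0$ such that
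\[
\big|Z_H(\gamma)/C-Z_G(\gamma;w)\big|\leq\epsilon.
\]
\end{lemma}

\subsection{Proof of the hardness results}

We must show that the following two problems are $\numP$-hard.

\prob{$\Norm$.}
{A bipartite graph $H$ of maximum degree at most $\Delta$ with $Z_H(\gamma)\neq0$.}
{A rational between $|Z_H(\gamma)|/1.01$ and $1.01\,|Z_H(\gamma)|$.}

\prob{$\Sign$.}
{As above.}
{The sign of $Z_H(\gamma)$.}

\begin{proof}[Proof of Theorems~\ref{thm:norm} and~\ref{thm:sign}]
By Theorem~\ref{thm:valiant}, it suffices to count the perfect matchings of a
bipartite graph $G$ using an oracle for either problem. In polynomial time, find
a perfect matching $\{u_1v_1,\dots,u_nv_n\}$; if there is none, output $0$. Let
$G_i$ be the subgraph induced by $u_1,v_1,\dots,u_i,v_i$, and let $N_i$ be its
number of perfect matchings. Then $N_0=1$ and $1\leq N_i\leq n!$. We show how to
compute $N_i$ from $N_{i-1}$; after $n$ such steps we have the answer $N_n$.

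Let $s\in\{1,\dots,n!\}$ be a guess for $N_i$. Give $G_i$ the non-positive
weights
\[
w(u_i)=-1,\qquad w(v_i)=\gamma\,(s-\tfrac12)/N_{i-1},\qquad
w(v)=0\ \text{ for all other }v.
\]
A matching with a non-zero contribution covers all the other vertices, so by
parity it covers both or neither of $u_i,v_i$. Hence
\[
Z_{G_i}(\gamma;w)=\gamma^iN_i+w(u_i)w(v_i)\,\gamma^{i-1}N_{i-1}
=\gamma^i\,(N_i-s+\tfrac12).
\]
Apply Lemma~\ref{lem:key} with $\epsilon=|\gamma|^i/100$, and put
$C'=C\gamma^i$. Since $|N_i-s+\frac12|\geq\frac12$, we obtain
\begin{equation}\label{eq:query}
Z_H(\gamma)/C'=(1+\eta)\,(N_i-s+\tfrac12)\quad\text{for some real $\eta$ with }
|\eta|\leq 0.02.
\end{equation}
In particular $Z_H(\gamma)\neq0$, so $H$ is a valid query to either oracle.

\medskip\noindent\textbf{Using $\Sign$.}
By \eqref{eq:query}, one query tells us whether $N_i\geq s$. Binary search finds
$N_i$ with $O(\log n!)$ queries.

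\medskip\noindent\textbf{Using $\Norm$.}
We approach $N_i$ from below, starting at $s=1$. Let $r=N_i-s\geq0$. By
\eqref{eq:query}, dividing the oracle's answer by $|C'|$ gives a rational $A$
with
\[
0.9\,(r+\tfrac12)\leq A\leq1.1\,(r+\tfrac12).
\]
Thus $A<1$ if and only if $r=0$, and in that case we stop. Otherwise $r\geq1$,
so $0.9r\leq A\leq 2r$ and hence $0.45r\leq\lceil A/2\rceil\leq r$. We increase
$s$ by $\lceil A/2\rceil$ and repeat. The new gap is an integer between $0$ and
$0.55r$, so again $O(\log n!)$ queries suffice.
\end{proof}

\section{Proof of Lemma~\ref{lem:key} --- simulating vertex weights}
\label{sec:key}

Put $d=\Delta-1\geq2$. A \emph{branch} is a rooted tree $T$, possibly empty, in
which every vertex has at most $d$ children and for which $Z_T(\gamma)\neq0$. By
\eqref{eq:attach}, attaching $T$ to a vertex simulates the weight
$1+\gamma p(T)$.

\subsection{Density of the ratios}

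\begin{lemma}\label{lem:dense}
The set $\mathcal{P}$ of ratios of branches is dense in $\R$.
\end{lemma}

\begin{proof}
Consider the M\"obius map $f(x)=1/(1+d\gamma x)$ on the circle
$\R\cup\{\infty\}$. Its fixed points solve $d\gamma x^2+x-1=0$. As
$1+4d\gamma<0$, they form a non-real pair $\zeta,\bar\zeta$. So, in the
coordinate $(x-\zeta)/(x-\bar\zeta)$, the map $f$ is a rotation of the unit
circle.

Let $X$ be the closure of $\mathcal{P}\cup\{\infty\}$ in $\R\cup\{\infty\}$. Then
\begin{equation}\label{eq:avg}
f\Big(\frac{x_1+\dots+x_d}{d}\Big)\in X
\qquad\text{for all }x_1,\dots,x_d\in X\cap\R.
\end{equation}
Indeed, for $x_1,\dots,x_d\in\mathcal{P}$ this value is either $\infty$ or, by
\eqref{eq:rec}, the ratio of a branch. The general case follows by continuity.

Taking the $x_i$ equal, and noting that $f(\infty)=0\in\mathcal{P}$, we get
$f(X)\subseteq X$. The inverse of a rotation is a limit of its non-negative
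powers, and $X$ is closed, so also $f^{-1}(X)\subseteq X$. Now \eqref{eq:avg}
says that the average of any $d$ real points of $X$ lies in $X$. It follows that
the closed set $X\cap\R$ is an interval: if $(x,y)$ were a gap with endpoints in
$X\cap\R$, then the average $(x+(d-1)y)/d$ would lie in the gap.

Since $X$ contains $0$ and $f(0)=1$, it contains the arc $[0,1]$. This arc joins
a point to its image under the rotation $f$. Its images under $f,f^2,\dots$ are
therefore arcs of equal length laid end to end, and they cover the circle. Hence
$X$ is the whole circle.
\end{proof}

\subsection{Exponential precision}

\begin{lemma}\label{lem:precise}
Given rationals $\lambda\leq0$ and $\delta>0$, one can construct, in time
polynomial in $\size(\lambda,\delta)$, a branch $T$ with
$|1+\gamma p(T)-\lambda|\leq\delta$.
\end{lemma}

\begin{proof}
Let $b=1/(2+2|\gamma|)$, so that $2b\leq1$ and $|\gamma|(2b)^2\leq1/4$. As $x$
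ranges over $[b,\infty)$, the number $(1/x-1)/\gamma$ stays in a bounded
interval. So Lemma~\ref{lem:dense} provides a finite set $\mathcal{D}$ of
branches such that, for every $x\geq b$, some $D\in\mathcal{D}$ has
$(1/x-1)/\gamma-p(D)\in[b,2b]$. The set $\mathcal{D}$ depends only on $\gamma$
and $\Delta$, and is built into the algorithm.

The ratio that we are aiming for is $x_0=(1-\lambda)/|\gamma|\geq b$. Let
$k\geq1$ be the least integer with $(1-\lambda)^2\,4^{1-k}\leq\delta$. For
$j=1,\dots,k$ in turn, the choice of $\mathcal{D}$ lets us find
$D_j\in\mathcal{D}$ and $x_j\in[b,2b]$ with
\[
1/x_{j-1}=1+\gamma\,(p(D_j)+x_j).
\]
Let $T_k$ be the empty tree. For $j=k,\dots,1$, form $T_{j-1}$ by attaching
$D_j$ and $T_j$ to a new root. We output $T=T_0$.

We claim that each $T_j$ is a branch whose ratio $y_j$ lies in $[0,x_j]$. This
holds for $j=k$. If it holds for some $j\geq1$, then the denominator in
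\eqref{eq:rec} for $T_{j-1}$ is
\[
1+\gamma\,(p(D_j)+y_j)=1/x_{j-1}+|\gamma|\,(x_j-y_j)\geq1/x_{j-1}>0.
\]
This proves the claim for $j-1$. The left-hand side is $1/y_{j-1}$, so we also
get
\[
x_{j-1}-y_{j-1}=|\gamma|\,x_{j-1}\,y_{j-1}\,(x_j-y_j)
\leq|\gamma|\,x_{j-1}^2\,(x_j-y_j).
\]
For $j\geq2$ the factor $|\gamma|x_{j-1}^2$ is at most $1/4$, and
$x_k-y_k\leq2b\leq1$. Therefore
\[
|1+\gamma y_0-\lambda|=|\gamma|\,(x_0-y_0)\leq\gamma^2x_0^2\,4^{1-k}
=(1-\lambda)^2\,4^{1-k}\leq\delta.
\]

Finally, $k=O(\size(\lambda,\delta))$ and $T$ has $O(k)$ vertices. Each $x_j$ is
the image of $x_{j-1}$ under one of finitely many M\"obius maps with rational
coefficients, so its bit length grows by $O(1)$ per step. The running time is
therefore polynomial.
\end{proof}

\subsection{Concluding the proof of Lemma~\ref{lem:key}}

It remains to make room for the branches. Replacing a vertex by a path is a
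standard way of lowering degrees in perfect matching problems
(compare~\cite{DL}). We add a correcting weight at one end of the path, so that
no vertex of degree three needs a branch.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\textbf{Step 1: lowering the degrees.}
Let $G=(V,E)$. Replace each vertex $v$, of degree $k$ say, by a path
$v_0,z_1,v_1,\dots,z_k,v_k$, and move the $k$ edges at $v$ to $v_1,\dots,v_k$,
one to each. Assign the weights
\[
w'(v_0)=w(v)-k,\qquad w'(z_i)=0,\qquad w'(v_i)=1\qquad(1\leq i\leq k).
\]
The resulting graph $G'$ is bipartite (put every $v_i$ on the side of $v$) and
has maximum degree at most $3$. Every vertex whose weight is not $1$ has
non-positive weight and degree at most $2$.

A matching with a non-zero contribution must cover $z_1,\dots,z_k$. It thus uses
$k$ edges of the path, and these miss exactly one of $v_0,\dots,v_k$. For each
choice of the missed vertex there is exactly one way to choose the $k$ edges.
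Consequently at most one of the original edges at $v$ is used. If one is used,
the path contributes $\gamma^k$. If none is used, the path contributes
$\gamma^k\sum_{i=0}^kw'(v_i)=\gamma^kw(v)$. Multiplying over all $v$ gives
\begin{equation}\label{eq:split}
Z_{G'}(\gamma;w')=\gamma^{2|E|}\,Z_G(\gamma;w).
\end{equation}

\textbf{Step 2: attaching branches.}
Let $\delta\in(0,1]$ be a rational, to be fixed below. To each vertex $u$ of
$G'$ with $w'(u)\neq1$, attach the branch $T_u$ that Lemma~\ref{lem:precise}
gives for $\lambda=w'(u)$. The resulting graph $H$ is bipartite and has maximum
degree at most $\Delta$. Let $C=\gamma^{2|E|}\prod_uZ_{T_u}(\gamma)$. This
rational is non-zero, and it can be computed in polynomial time because the
$T_u$ are trees. By \eqref{eq:attach},
\[
Z_H(\gamma)/C=\gamma^{-2|E|}\,Z_{G'}(\gamma;\hat w)
\]
for weights $\hat w$ that are within $\delta$ of $w'$ at every vertex.

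Let $m=1+|V(G')|+|E(G')|$ and $K=1+|\gamma|+\max_u|w'(u)|$. For both $w'$ and
$\hat w$, the sum defining $Z_{G'}$ has at most $2^m$ terms, and each term is a
product of at most $m$ factors of absolute value at most $K$. Changing the
factors one at a time shows that
\[
|Z_{G'}(\gamma;\hat w)-Z_{G'}(\gamma;w')|\leq m\,(2K)^m\,\delta.
\]
We take $\delta=\min\{1,\ \epsilon|\gamma|^{2|E|}/(m(2K)^m)\}$, which has
polynomial bit length. The lemma now follows from \eqref{eq:split}.
\end{proof}

This completes the proof of Theorems~\ref{thm:norm} and~\ref{thm:sign}.

\section{Hardness for bounded connective constant}\label{sec:cchard}

As in~\cite{BGGS}, the idea is to stretch the edges. Vertices of weight zero let
us do so at any negative rational activity.

\begin{proof}[Proof of Theorem~\ref{thm:cchard}]
Choose an integer $\Delta_0\geq3$ with $\gamma<-\frac{1}{4(\Delta_0-1)}$. By the
reduction of Section~\ref{sec:main}, it is enough to modify the proof of
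Lemma~\ref{lem:key}, applied with the degree bound $\Delta_0$, so that $H\in\F$.

Fix an integer $k\geq1$ with $3^{1/(2k+1)}\leq\sqrt\Delta$. After Step~1,
subdivide each edge of $G'$ with $2k$ new vertices of weight $0$. There are two
ways to cover the new vertices on an edge: with $k$ edges among themselves, or
with $k+1$ edges that also cover both old endpoints. So the weighted partition
function is multiplied by $\gamma^k$ for each edge of $G'$. The new graph $G''$
is bipartite and its new vertices have degree $2$. Hence Step~2 applies to
$G''$, with the power of $\gamma$ in $C$ and in $\delta$ adjusted accordingly.
Let $H$ be the resulting graph, and let $h=|V(H)|$.

Consider the paths in $H$ with at most $\ell$ edges and a given first vertex.
Apart from $G''$, the graph $H$ consists of pendant trees. So such a path is
determined by its last vertex and by the edge of $G''$ that it takes wherever it
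has a choice. There is a choice only at its first vertex in $G''$ and at vertices
of degree $3$ in $G''$, and the latter are at least $2k+1$ apart. The number of
these paths is therefore at most
$h\cdot3^{2+\ell/(2k+1)}\leq9h\,\Delta^{\ell/2}$.

Now add isolated vertices until the number $n$ of vertices satisfies
$c\,\Delta^{(a\log n)/2}\geq9h$. This takes polynomially many vertices and does
not change $Z_H(\gamma)$. For $\ell\geq a\log n$ we have
$9h\,\Delta^{\ell/2}\leq c\Delta^\ell$, so the padded graph lies in $\F$.
\end{proof}

\section{FPTAS for graphs with bounded connective constant}\label{sec:alg}

We may assume that $\gamma\neq0$. Following~\cite{BGGS}, write $\gamma=1/Q^2$
with $\kappa:=\re\,Q>0$, and note that $\hat\gamma=1/\kappa^2$. We use two
classical facts.

\begin{theorem}[Heilmann and Lieb~\cite{HL}; Godsil~\cite{Godsil}]\label{thm:godsil}
Let $\gamma\in\C\setminus\R_{<0}$. Then $Z_G(\gamma)\neq0$ for every graph $G$.
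For a vertex $v$ of $G$, let $T$ be the tree of all paths in $G$ that start at
$v$, where the children of a path are its extensions by one edge. Then
$Z_{G-v}(\gamma)/Z_G(\gamma)=p(T)$.
\end{theorem}

\subsection{The error caused by truncation}

The next proof starts by taking real parts in the tree recurrence, a familiar
device in the spectral theory of trees (see, e.g., \cite{KLW}).

\begin{lemma}\label{lem:decay}
Let $\ell\geq1$. Let $T$ be a finite rooted tree with at most $n$ children at
each vertex and at most $c\Delta^\ell$ vertices at depth $\ell$. Obtain $T'$ by
deleting the vertices of depth greater than $\ell$. Put $B=|Q|+n/\kappa$ and
\[
\Theta=c\,2^{-\ell}+\frac{B^2}{\kappa^2}
\Big(1+\frac{\kappa}{\sqrt{2\Delta}}\Big)^{-\ell}.
\]
Then $|p(T')/p(T)-1|\leq2B\Theta/\kappa$.
\end{lemma}

\begin{proof}
Let $y_u$ be the ratio of the subtree of $T$ rooted at $u$, divided by $Q$. By
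\eqref{eq:rec}, $1/y_u=Q+\sum_zy_z$, where $z$ runs over the children of $u$.
Put $r_u=\re\,y_u$ and $S_u=\sum_zr_z$. Induction from the leaves gives $r_u>0$
and
\begin{equation}\label{eq:real}
r_u=|y_u|^2(\kappa+S_u),\qquad
\frac1B\leq|y_u|\leq\frac{1}{\kappa+S_u}.
\end{equation}
In particular $\kappa/B^2\leq r_u\leq|y_u|\leq1/\kappa$.

For a path $P=(u_0,\dots,u_\ell)$ from the root $\rho$ to depth $\ell$, let
\[
W_P=\prod_{j<\ell}|y_{u_j}|^2,\qquad
\pi_P=\prod_{j<\ell}\frac{r_{u_{j+1}}}{S_{u_j}}.
\]
We show that $\sum_PW_P\leq\Theta$. The number $\pi_P$ is the probability that
$P$ is followed by a random walk which steps from $u$ to its child $z$ with
probability $r_z/S_u$. Hence $\sum_P\pi_P\leq1$. By \eqref{eq:real},
\[
W_P\prod_{j<\ell}\Big(1+\frac{\kappa}{S_{u_j}}\Big)
=\frac{r_{u_0}}{r_{u_\ell}}\,\pi_P\leq\frac{B^2}{\kappa^2}\,\pi_P.
\]
Since $1/S_{u_j}\geq|y_{u_j}|$ and $t\mapsto\log(1+\kappa\mathrm{e}^t)$ is
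convex, the product on the left is at least $(1+\kappa W_P^{1/(2\ell)})^\ell$.
So the paths with $W_P\geq(2\Delta)^{-\ell}$ contribute at most the second term
of $\Theta$. The remaining paths contribute at most
$c\Delta^\ell(2\Delta)^{-\ell}$, which is the first term.

Define $y'_u$ and $W'_P$ in the same way for $T'$; they satisfy the same bounds.
At depths less than $\ell$ we have $y_u-y'_u=-y_uy'_u\sum_z(y_z-y'_z)$, and at
depth $\ell$ we have $|y_u-y'_u|\leq2/\kappa$. Expanding from the root gives
\[
|y_\rho-y'_\rho|\leq\frac2\kappa\sum_P\sqrt{W_PW'_P}
\leq\frac1\kappa\sum_P(W_P+W'_P)\leq\frac{2\Theta}{\kappa}.
\]
Dividing by $|y_\rho|\geq1/B$ proves the lemma.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:alg}}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Deleting the vertices of $G$ one at a time writes $1/Z_G(\gamma)$ as a product
of $n$ ratios $Z_{J-v}(\gamma)/Z_J(\gamma)$, where each $J$ is a subgraph of $G$.
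It suffices to estimate each ratio with relative error at most $\epsilon/(2n)$.
By Theorem~\ref{thm:godsil}, the ratio is $p(T)$ for a tree $T$ of paths in $J$.
If $\ell\geq a\log n$, then its truncation $T'$ at depth $\ell$ has at most
$c\Delta^\ell$ vertices besides the root. We have
$\log(B/\kappa)\leq\log n+O_\gamma(1)$, and $1/\ln(1+x)\leq1+1/x$ for $x>0$. So,
by Lemma~\ref{lem:decay}, $p(T')$ is accurate enough for some
\[
\ell=\lceil a\log n\rceil
+O\big((1+\sqrt{\hat\gamma\Delta}\,)\log(\hat cn/\epsilon)\big)
+O_{\gamma,\Delta}(1).
\]
Building $T'$ and evaluating $p(T')$ by \eqref{eq:rec} takes
$\hat c\,\Delta^\ell\,n^{O(1)}$ operations, which gives the stated bound.
\end{proof}

\end{document}
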